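# A short proof of the classification of half conformally flat generalized quasi-Einstein manifolds of signature (2,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez, García-Río, Gilkey and Valle-Regueiro classified locally the half conformally flat solutions of $\operatorname{Hes}_f+\rho-\mu\,df\otimes df=\lambda g$ in signature $(2,2)$, for $\mu\neq-\frac12$. We give a short, self-contained proof. The main step is to evaluate the Ricci identity on a totally null plane, where all metric terms vanish. We do not use the classification of self-dual Walker metrics, and we do not need the hypothesis that $g$ is not Ricci flat.

## 1. The theorem

A pseudo-Riemannian manifold $(M,g)$ with Ricci tensor $\rho$ is *generalized quasi-Einstein* if
$$\operatorname{Hes}_f+\rho-\mu\,df\otimes df=\lambda g \tag{1}$$
for smooth functions $f,\lambda$ and a constant $\mu$. Throughout, $M$ is connected and $g$ has signature $(2,2)$.

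Let $\Sigma$ be a surface with a torsion-free connection $D$, Christoffel symbols $\Gamma^k_{ij}$ and symmetrized Ricci tensor $\rho^D_s$. Let $\Phi$ be a symmetric 2-tensor and $t$ a function on $\Sigma$. In canonical coordinates $(x^1,x^2,y_1,y_2)$ on $T^*\Sigma$, put
$$g=2\,dx^i\circ dy_i+\bigl(t\,y_iy_j-2y_k\Gamma^k_{ij}+\Phi_{ij}\bigr)\,dx^i\circ dx^j. \tag{2}$$
Here $\alpha\circ\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, and repeated indices are summed. In the notation of [1], this is the modified Riemannian extension $g_{D,\Phi,t\,\mathrm{Id},\mathrm{Id}}$. We orient $T^*\Sigma$ so that vertical bivectors are self-dual, and we identify functions and covariant tensors on $\Sigma$ with their pullbacks.

A *model* is a metric (2) together with a function $f$ on $\Sigma$ such that, for some constant $C$,
$$t=Ce^{-f},\qquad \operatorname{Hes}^D_f+2\rho^D_s-\mu\,df\otimes df=\tfrac12\,t\,\Phi. \tag{3}$$
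If $C=0$, then $\Phi$ is arbitrary and (3) is an equation for $f$. If $C\neq0$, then $D$ and $f$ are arbitrary and (3) determines $\Phi$. These are the two families of [1, Theorem 10].

**Theorem.**

**(A)** *For every $\mu$, a model is self-dual, has a parallel field of totally null planes, satisfies $g(\nabla f,\nabla f)=0$, and solves (1) with $\lambda=\frac32Ce^{-f}$.*

*Conversely, let $(M,g,f)$ be a half conformally flat solution of (1), with $\mu\ne-\frac12$ and $df$ nowhere zero.*

**(B)** *If $g(\nabla f,\nabla f)\equiv0$, then $M$ has a parallel field of totally null planes, and $(M,g,f)$ is locally isomorphic to a model. If $\lambda$ is constant, then $\lambda=C=0$. Otherwise $C\ne0$.*

**(C)** *If $g(\nabla f,\nabla f)$ is nowhere zero, then $g$ is locally conformally flat, and is locally a warped product $I\times_\varphi N$ with $I$ an interval and $N$ of constant curvature.*

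This contains all four main results of [1], namely Theorems 8, 9, 10 and 12. The condition $df\ne0$ is a standing assumption there.

### Previous work

Riemannian versions are due to Chen and Wang [6] and Catino [7]. In signature $(2,2)$, Brozos-Vázquez and García-Río [2] treated gradient Ricci solitons. The case $\mu=0$ with variable $\lambda$ is in [3], and the general case is in [1].

The simplest proof of the general theorem known to me is that of [1], completed by [3]. It derives a full formula for $W(\cdot,\cdot,\cdot,\nabla f)$, where $W$ is the Weyl tensor, and analyses it in adapted frames. For (B), it then invokes the classification of all self-dual Walker metrics [4, 5], a family cubic in $y$. It removes the unwanted terms of $g$, and the dependence of $f$ on $y$, by comparing a long list of polynomial coefficients. This step assumes $\rho\not\equiv0$ and refers to [3] for $\mu=0$. For (C), it relies on three outside results on twisted and warped products, as detailed in [3].

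### What is new

* Two lines of computation on a null plane (Lemma 1) replace the formula for $W$ and the frame analyses, in both (B) and (C).
* We adapt the coordinates to the parallel plane field that contains $\nabla f$. Then $f$ is independent of $y$ from the start, and no elimination is needed.
* One polynomial division (Lemma 3) replaces the classification of self-dual Walker metrics. Cubic terms never appear.
* No case distinction on $\mu=0$ or on the constancy of $\lambda$ is needed, and the hypothesis "not Ricci flat" of [1, Theorem 12] is removed.

We use only textbook facts. Even Walker's coordinates and the curvature of (2), which are known, are derived below.

## 2. Conventions and standard facts

We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,T)=g(R(X,Y)Z,T)$, with $\rho(Y,Z)=\operatorname{tr}(X\mapsto R(X,Y)Z)$. Let $\tau$ be the scalar curvature and $P=\frac12(\rho-\frac\tau6g)$ the Schouten tensor. Then
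$$\begin{aligned}(R-W)(X,Y,Z,T)={}&P(Y,Z)g(X,T)+P(X,T)g(Y,Z)\\&-P(X,Z)g(Y,T)-P(Y,T)g(X,Z).\end{aligned} \tag{4}$$
For a symmetric 2-tensor $S$, write $d^\nabla S(X,Y,Z)=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z)$. The contracted Bianchi identity says that $d^\nabla P$ is the divergence of $W$ in its last argument.

**Division.** *Let $q$ be a nondegenerate indefinite quadratic form in at least three real variables. A polynomial $p$ that vanishes on $\{q=0\}$ is divisible by $q$.*

Indeed, write $q=z_1z_2+q'(z_3,\dots)$. Division in $z_1$ gives $z_2^mp=qs+r$ with $r$ independent of $z_1$. Where $z_2\neq0$ we can solve $q=0$ for $z_1$, so $r=0$. Finally, $z_2$ and $q$ are coprime.

**Null planes** (see, for example, [8]). An orientation splits the bivectors into parallel subbundles $\Lambda^+\oplus\Lambda^-$, each of rank three with an indefinite metric. Correspondingly $W=W^+\oplus W^-$, and both parts are trace-free. The metric is *self-dual* if $W^-=0$. We orient a half conformally flat manifold so that this holds.

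The nonzero null elements of $\Lambda^+$ and $\Lambda^-$ are exactly the bivectors of totally null planes. These planes are called *$\alpha$-planes* and *$\beta$-planes*, respectively. Each equals its own orthogonal complement. Every nonzero null vector lies in exactly one plane of each kind, and planes of different kinds meet in a line. (For the quadratic form $\det$ on $2\times2$ matrices, the two kinds are obtained by prescribing the kernel or the image.)

On a totally null plane, $R=W$ by (4). Hence
$$W^-=0\iff R(X,Y,X,Y)=0\ \text{ whenever $X,Y$ span a $\beta$-plane}. \tag{5}$$
For the implication from right to left, note that $W^-$ vanishes as a quadratic form on the null cone of $\Lambda^-$. By division it is a multiple of the metric, and being trace-free it is zero.

## 3. The Ricci identity on a null plane

In this section we assume (1), $W^-=0$ and $\mu\neq-\frac12$. Write $\xi=\nabla f$ and $H=\operatorname{Hes}_f$.

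**Lemma 1.** *Let $B$ be a $\beta$-plane that does not contain $\xi$. If $X\in B$ is orthogonal to $\xi$, then $\nabla_X\xi\in B$.*

*Proof.* Write (1) as
$$H+2P=\mu\,df\otimes df+(\lambda-\tfrac\tau6)g.$$
Let $Y,Z\in B$. Since $W^-=0$ and $\Lambda^-$ is parallel, both $W$ and $\nabla W$ annihilate $X\wedge Y$. In particular $d^\nabla P(X,Y,Z)=0$.

We compute $d^\nabla H$ twice, using $g|_B=0$ and $df(X)=0$. Differentiating the equation gives
$$d^\nabla H(X,Y,Z)=\mu\,df(Y)\,H(X,Z).$$
The Ricci identity, formula (4) and the equation itself give
$$d^\nabla H(X,Y,Z)=R(X,Y,\xi,Z)=df(Y)\,P(X,Z)=-\tfrac12\,df(Y)\,H(X,Z).$$
Since $\xi\notin B=B^\perp$, we can choose $Y$ with $df(Y)\ne0$. As $\mu\neq-\frac12$, we get $H(X,Z)=0$ for all $Z\in B$. Thus $\nabla_X\xi\in B^\perp=B$. ∎

**Lemma 2.** *Suppose $\xi$ is null and nowhere zero, and let $\mathcal V$ be the field of $\alpha$-planes containing $\xi$. Then $\mathcal V$ is parallel, $df(\mathcal V)=0$, and*
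$$\rho(U,\cdot)=\lambda\,g(U,\cdot)\quad\text{for all }U\in\mathcal V. \tag{6}$$

*Proof.* Differentiating $g(\xi,\xi)=0$ gives $H(\xi,\cdot)=0$. So $\nabla_\xi\xi=0$, and $\nabla_X\xi\perp\xi$ for all $X$.

Let $U\in\mathcal V\setminus\mathbb R\xi$. The $\beta$-plane $B$ through $U$ meets $\mathcal V$ in $\mathbb RU$, so it does not contain $\xi$. Lemma 1 gives $\nabla_U\xi\in B\cap\xi^\perp=\mathbb RU$. The same applies to $U+\xi$, so
$$\nabla_U\xi=\nabla_{U+\xi}\,\xi\in\mathbb RU\cap\mathbb R(U+\xi)=0 .$$
Thus $H(\mathcal V,\cdot)=0$. Since $df(\mathcal V)=g(\xi,\mathcal V)=0$, equation (1) gives (6).

Parallelism now follows as in [2]. For a local frame $\xi,U$ of $\mathcal V$ we have $g(\nabla_XU,\xi)=-g(\nabla_X\xi,U)=0$ and $g(\nabla_XU,U)=g(\nabla_X\xi,\xi)=0$. Hence $\nabla_X\xi$ and $\nabla_XU$ lie in $\mathcal V^\perp=\mathcal V$. ∎

## 4. The normal form

In this section we do not assume (1). Let $\mathcal V$ be any parallel field of $\alpha$-planes.

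**Walker coordinates** ([9]; compare [10, Lemma 4.3]). Being parallel, $\mathcal V$ is integrable. Choose independent local functions $x^1,x^2$ that are constant on its leaves. Their gradients $U^k=\nabla x^k$ span $\mathcal V^\perp=\mathcal V$. They commute, because
$$g(\nabla_{U^l}U^k,X)=g(\nabla_XU^k,U^l)=0 .$$
Flowing along them from a transversal surface gives coordinates $(x,y)$, which we take on a box, with $U^k=\partial/\partial y_k$. Since $g(U^k,\cdot)=dx^k$,
$$g=2\,dx^i\circ dy_i+a_{ij}(x,y)\,dx^i\circ dx^j. \tag{7}$$

**Curvature modulo $\mathcal V$.** For any metric (7), put $\partial_i=\partial/\partial x^i$ and
$$G^k_{ij}=-\frac12\frac{\partial a_{ij}}{\partial y_k},\qquad K^{kl}_{ij}=\frac12\frac{\partial^2a_{ij}}{\partial y_k\,\partial y_l}.$$
For coordinate fields $X,Y$, Koszul's formula reads $g(\nabla_XY,U^k)=-\frac12U^k\bigl(g(X,Y)\bigr)$. So $\mathcal V=\operatorname{span}(U^1,U^2)$ is always parallel, and
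$$\nabla_{U^l}\partial_j\equiv0,\qquad\nabla_{\partial_i}\partial_j\equiv G^k_{ij}\,\partial_k\pmod{\mathcal V}. \tag{8}$$

For each fixed $y$, the $G^k_{ij}$ define a torsion-free connection on the $x$-plane. Let $r_{ij}$ be its Ricci tensor. Computing modulo $\mathcal V$ with (8), we get
$$R(\cdot,\cdot,U^l,U^k)=0,\qquad R(\partial_i,U^l,\partial_j,U^k)=K^{kl}_{ij},\qquad R(\partial_k,\partial_i,\partial_j,U^k)=r_{ij}. \tag{9}$$
The inverse metric is $2\,\partial_k\circ U^k-a_{kl}\,U^k\circ U^l$. Therefore
$$\rho(Y,Z)=R(\partial_k,Y,Z,U^k)+R(\partial_k,Z,Y,U^k)+a_{kl}R(Y,U^l,Z,U^k),$$
and (9) gives the whole Ricci tensor:
$$\rho(U^k,U^l)=0,\qquad\rho(U^l,\partial_j)=K^{kl}_{kj},\qquad\rho(\partial_i,\partial_j)=r_{ij}+r_{ji}+a_{kl}K^{kl}_{ij}. \tag{10}$$

**Lemma 3.** *Every metric (2) is self-dual. Conversely, a self-dual metric (7) that satisfies (6) for some function $\lambda$ has the form (2) in the same coordinates.*

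*Proof.* At a given point, consider the following polynomials in $u,v\in\mathbb R^2$:
$$q=u_iv^i,\qquad K=K^{kl}_{ij}\,u_ku_lv^iv^j.$$
The $\beta$-planes are the totally null planes that meet $\mathcal V$ in a line. They are therefore the planes spanned by
$$U=u_kU^k,\qquad X=v^i(\partial_i-\tfrac12a_{ij}U^j),\qquad\text{with } u,v\neq0,\ q=0 .$$
By (9), $R(X,U,X,U)=K$. So by (5) and division, $g$ is self-dual if and only if at each point $K=qb$ for some bilinear form $b(u,v)$. For the metric (2) we have $K=tq^2$, which proves the first claim.

For the converse, apply $\Box=\partial^2/\partial u_k\partial v^k$ to $K=qb$. By (10) and (6),
$$\Box K=4K^{kl}_{kj}\,u_lv^j=4\lambda q.$$
The product rule gives $\Box(qb)=4b+(\Box b)\,q$, where $\Box b$ is a scalar. So $b$ is a multiple of $q$, and $K=tq^2$ for some function $t$. In other words,
$$\frac{\partial^2a_{ij}}{\partial y_k\,\partial y_l}=t\,(\delta^k_i\delta^l_j+\delta^k_j\delta^l_i). \tag{11}$$
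In particular $\partial_{y_1}\partial_{y_1}a_{11}=2t$ and $\partial_{y_1}\partial_{y_2}a_{11}=0$, so $\partial_{y_2}t=0$. Likewise $\partial_{y_1}t=0$. Hence $t=t(x)$, and $a_{ij}-t\,y_iy_j$ is affine in $y$. Its coefficients define $\Gamma^k_{ij}(x)$ and $\Phi_{ij}(x)$ as in (2). ∎

**Lemma 4.** *Let $g$ be a metric (2) and $f$ a function of $x$. Then (1) holds on a coordinate box if and only if (3) holds there and $\lambda=\frac32t$.*

*Proof.* Here $G^k_{ij}=\Gamma^k_{ij}+A^k_{ij}$, where
$$A^k_{ij}=\delta^k_i\theta_j+\delta^k_j\theta_i,\qquad \theta_i=-\tfrac12t\,y_i .$$
With $y$ fixed, this is a projective change of $D$. The usual formula for the change of the Ricci tensor gives
$$\begin{aligned}r_{ij}-\rho^D_{ij}&=D_kA^k_{ij}-D_iA^k_{kj}+A^k_{kl}A^l_{ij}-A^k_{il}A^l_{kj}\\&=(D_i\theta_j+D_j\theta_i)-3D_i\theta_j+6\,\theta_i\theta_j-5\,\theta_i\theta_j .\end{aligned}$$
Write $t_i=\partial_it$. Then $D_i\theta_j=-\frac12t_iy_j+\frac12t\,y_k\Gamma^k_{ij}$, and symmetrizing yields
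$$r_{ij}+r_{ji}=2(\rho^D_s)_{ij}+\tfrac12(t_iy_j+t_jy_i)+\tfrac12t\,(a_{ij}-\Phi_{ij}).$$
By (11), $K^{kl}_{kj}=\frac32t\,\delta^l_j$ and $a_{kl}K^{kl}_{ij}=t\,a_{ij}$. With $\omega=y_i\,dx^i$, formulas (10) and (8) now give
$$\rho=\tfrac32t\,g+2\rho^D_s-\tfrac12t\,\Phi+dt\circ\omega,\qquad\operatorname{Hes}_f=\operatorname{Hes}^D_f+t\,df\circ\omega .$$
So (1) is equivalent to
$$(dt+t\,df)\circ\omega+\Bigl[\operatorname{Hes}^D_f+2\rho^D_s-\mu\,df\otimes df-\tfrac12t\,\Phi\Bigr]=(\lambda-\tfrac32t)\,g.$$
The left side vanishes on $(U^1,\partial_1)$. The equation therefore holds exactly when $\lambda=\frac32t$ and the left side is zero. The first term on the left is linear in $y$, and the bracket is independent of $y$. So the left side is zero exactly when $dt+t\,df=0$ and the bracket vanishes. This is (3). ∎

## 5. Proof of the theorem

**(A)** By Section 4, the vertical planes of a model are totally null and parallel. The gradient $\nabla f=(\partial_kf)U^k$ is vertical, hence null. Lemma 3 gives self-duality, and Lemma 4 gives (1). ∎

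**(B)** Lemma 2 provides a parallel field $\mathcal V$ of $\alpha$-planes satisfying (6). Take Walker coordinates for this field. Since $df(\mathcal V)=0$, the function $f$ depends only on $x$. By Lemma 3 the metric has the form (2), and by Lemma 4 the pair $(g,f)$ is a model.

The function $\lambda e^f=\frac32C$ is locally constant, hence constant on $M$. Since $df\ne0$, the function $\lambda$ is constant if and only if $C=0$. ∎

**(C)** Now $\xi^\perp$ is nondegenerate and indefinite, and no $\beta$-plane contains $\xi$. Let $X\in\xi^\perp$ be null and nonzero, and let $B$ be its $\beta$-plane. Lemma 1 gives $H(X,B)=0$. In particular $H(X,X)=0$ for all such $X$, so by division $H=hg$ on $\xi^\perp$ for some function $h$.

The covector $(H-hg)(X,\cdot)$ then vanishes on both $\xi^\perp$ and $B$, which together span the tangent space. Since null vectors span $\xi^\perp$,
$$\nabla_X\xi=hX\qquad\text{for all }X\perp\xi. \tag{12}$$

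For vector fields $X,Y$ tangent to the level sets of $f$, this gives $R(X,Y)\xi=(Xh)Y-(Yh)X$. Taking the trace, $\rho(Y,\xi)=-2\,Yh$. But $\rho(Y,\xi)=0$ by (1) and (12). So $h$ is locally a function of $f$. By (12), so is $\nu=g(\xi,\xi)$.

Flowing along $\xi/\nu$ from a level set $N$, we can write $g=df^2/\nu+g_f$, where $g_f$ is a family of metrics on $N$. By (12), $\partial_fg_f=(2h/\nu)\,g_f$. Integrating, and putting $ds=df/\sqrt{|\nu|}$, we obtain
$$g=\varepsilon\,ds^2+\varphi(s)^2g_N,\qquad\varepsilon=\pm1 .$$

This metric is conformal to the product $\bar g=\varepsilon\,dz^2+g_N$, where $dz=ds/\varphi$. Each point is fixed by a reflection in $z$, which is an orientation-reversing local isometry of $\bar g$. It interchanges $W^+$ and $W^-$, so $W=0$.

Finally, apply (4) to $\bar g$. For $X,Y$ tangent to $N$,
$$0=\bar R(\partial_z,X,Y,\partial_z)=\varepsilon\bar P(X,Y)+\bar P(\partial_z,\partial_z)\,g_N(X,Y).$$
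So $\bar P$ is a multiple of $g_N$ on $TN$. By (4) again, $N$ has pointwise constant sectional curvature, which is constant by Schur's lemma. ∎

## 6. A remark on orientation

Part (B) holds for either sign of duality, because the plane field of Lemma 2 automatically has the required orientation. A metric may also carry a second parallel null plane field, of the opposite kind.

This happens for the anti-self-dual examples of [1, Section 9], which are presented there as lying outside the classification:
$$g=2\,dx^i\circ dy_i+\bigl(y_2^2-2y_2(u+x^2v)\bigr)\,dx^1\circ dx^1,\qquad f''-\mu (f')^2+2v=0,$$
where $u,v,f$ are functions of $x^1$. Interchanging $x^2$ and $y_2$ reverses the orientation and turns each of them into a model with $C=0$. The only nonzero coefficients of that model are $\Gamma^2_{11}=x^2v$ and $\Phi_{11}=(x^2)^2-2x^2u$.
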